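\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{A sharp criterion for symplectic blowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a symplectic divisor which is a projective bundle over a surface can be blown down, in every dimension and without deforming the symplectic form. We also find the optimal local criterion when deformations are allowed.
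\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birational symplectic geometry studies symplectic manifolds up to blowing up, blowing down and deformation (\cite{GS}, \cite{HLR}). Any symplectic submanifold can be blown up, but to blow down one has to recognize an exceptional divisor.

Li, Ruan and Zhang \cite{LRZ} proved that, in dimension 6, a ruled divisor satisfying a certain ratio bound can be blown down after an integral deformation. They asked whether the deformation is needed. In higher dimensions their method matches the relevant symplectic forms only in cohomology. Apart from one case with two rulings, it was also left open whether a divisor violating the bound can be blown down after a deformation. We settle these three points here.

We start from the following notion of \cite{LRZ}.

\begin{definition}\label{ted}
Let $V$ be a complex vector bundle of rank $n\geq 2$ over a closed connected manifold $Y$, let $\pi:D=\PP(V)\to Y$ be its bundle of lines, and let $l$ be the class of a line in a fiber. A symplectic form on $D$ is fibred if the fibers are symplectic. It is almost standard if a path of fibred forms joins it to a standard form (see Section \ref{cyl}).

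Suppose $D$ is a codimension $2$ symplectic submanifold of a closed symplectic manifold $(M,\omega)$. It is a topological exceptional divisor if $\omega_D=\omega|_D$ is almost standard and the normal bundle $N_D$ has degree $-1$ on $l$.
\end{definition}

We twist $V$ by a line bundle so that $N_D$ is the tautological bundle, and put $\tau=-c_1(N_D)$. Then $[\omega_D]=x\tau+\pi^*w$, with $x>0$ and $w\in H^2(Y;\R)$.

By a \emph{blow-up} we mean the symplectic cut along the boundary of an $S^1$-invariant ball bundle around the center, as in \cite[Section 2.3]{LRZ}. It is \emph{standard} if this ball bundle carries the Sternberg--Weinstein form, as in \cite{GS}. Details are in Definition \ref{blowup}. We say that $(M,\omega)$ can be \emph{blown down along $D$} if it is a blow-up along a copy of $Y$, with exceptional divisor $D$ and line class $l$. It can be blown down \emph{up to deformation} if this holds for some form joined to $\omega$ by a path of symplectic forms. Nothing is required of $D$ along the path.

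Section 2 gives a criterion over an arbitrary base.

\begin{prop}\label{ray}
Let $\pi:D\to Y$ be a topological exceptional divisor of $(M,\omega)$. Suppose $w$ is represented by a symplectic form $\beta$ such that $\omega_D+t\pi^*\beta$ is nondegenerate for all $t\geq 0$. Then $(M,\omega)$ can be blown down along $D$. Conversely, such a $\beta$ exists if $\pi:D\to Y$ is the exceptional divisor of a standard blow-up.
\end{prop}

Now let $Y=\Sigma$ be a surface of genus $g$, so that $\dim M=2n+2$. The two numerical invariants of \cite{LRZ} are
$$\alpha=\int_D\tau^n,\qquad \rho=\frac{1}{x^n}\int_D\omega_D^n .$$
Let $\eta\in H_2(D;\Z)$ be the section class on which $\tau$ vanishes. We say that $\omega_D$ is of \emph{K\"ahler type} if it is isotopic to a form which is K\"ahler for some holomorphic structure on $V\to\Sigma$. This always holds when $n=2$ (Lemma \ref{unique}). Here is our main result.

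\begin{theorem}\label{main}
Let $\pi:D^{2n}\to\Sigma$ be a topological exceptional divisor of $(M^{2n+2},\omega)$.
\begin{enumerate}[label=(\roman*)]
\item $(M,\omega)$ can be blown down along $D$ if and only if $\rho>\alpha$. If in addition $\omega_D$ is of K\"ahler type, the blow-up can be taken to be standard.

\item If $\rho=\alpha$, then $(M,\omega)$ can be blown down along $D$ up to deformation if and only if $\eta\neq0$ in $H_2(M;\R)$. This condition is automatic unless $(n,g,\alpha)=(2,0,2)$.

\item If $\rho<\alpha$ and $(n,g,\alpha)\neq(2,0,2)$, then a neighborhood of $D$ embeds symplectically in a closed symplectic manifold of dimension $2n+2$ which cannot be blown down along $D$ up to deformation.
\end{enumerate}
\end{theorem}

The necessity of $\rho>\alpha$ in (i) is due to \cite[Theorem 1.4]{LRZ}. Parts (ii) and (iii) show that, outside the one exceptional case, $\rho\geq\alpha$ is exactly the condition under which a neighborhood of $D$ guarantees a blow-down up to deformation.

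To prove (iii) we make $-\eta$ homologous to a positive combination of classes with nonzero Gromov--Witten invariants. In dimension 6 these classes lie in a resolution of the flip of Francia \cite{Fr}. The use of such invariants to constrain deformations goes back to Ruan \cite{R}. An algebraic counterpart is given by Koll\'ar's non-projective threefolds which become projective after blowing up a curve of arbitrary genus \cite[4.3.1]{Ko}.

There is a weaker way to remove $D$. The smooth blow-down of $M$ is the fiber sum $M\#_DK$, where $K=\PP(V\oplus\C)\supset\PP(V)=D$. Suppose $\omega_D$ extends to a symplectic form on $K$ inducing the complex orientation. Then, by \cite{G}, the smooth blow-down has a symplectic form which agrees with $\omega$ outside a small neighborhood of $D$. The surface $\Sigma$ need not be symplectic in it. The threshold for this operation is in general lower than $\alpha$.

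\begin{theorem}\label{sum}
Suppose $\omega_D$ is of K\"ahler type. It extends to a symplectic form on $K$ inducing the complex orientation if and only if
\begin{equation}\label{sumbound}
\rho>\left\{\begin{array}{ll}
\alpha/(n+1), & \hbox{if $g>0$},\\[1mm]
\alpha-n\lfloor \alpha/(n+1)\rfloor, & \hbox{if $g=0$}.
\end{array}\right.
\end{equation}
\end{theorem}

The method of the existence half has precedents. For $n=2$, sufficient conditions for this fiber sum, obtained from K\"ahler cones of rank 3 bundles, were announced in \cite[Theorem 4.9]{LR}. Non-split extensions are used in the same way in dimension 4 in \cite{LU}. Embeddings with $n=2$, $g=0$ and $\rho=\alpha$ appear in \cite{BC} and \cite{KO}. The point of Theorem \ref{sum} is that it gives the exact bound, in every dimension and for arbitrary symplectic forms on $K$.

In dimension 6 no hypothesis on $\omega_D$ remains, and we obtain the following improvement of \cite[Theorem 1.10]{LRZ}. In this statement $D$ is regarded as an oriented submanifold, and any of its rulings may be contracted.

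\begin{theorem}\label{six}
Let $D$ be a $4$-dimensional symplectic submanifold of $(M^6,\omega)$, ruled over a surface of genus $g$ by symplectic spheres on which $N_D$ has degree $-1$.

Suppose $(g,\alpha)\neq(0,2)$. Then $(M,\omega)$ is a standard blow-up with exceptional divisor $D$ if and only if $\rho>\alpha$. It is one up to deformation if $\rho\geq\alpha$. For every $(D,\omega_D,N_D)$ with $\rho<\alpha$ there is an ambient manifold for which this fails after every deformation.

Suppose $(g,\alpha)=(0,2)$, so that $D=S^2\times S^2$. Then $(M,\omega)$ is a standard blow-up with exceptional divisor $D$ if and only if $\rho\neq2$. When $\rho=2$, it is one up to deformation if and only if the two rulings have different classes in $H_2(M;\R)$.
\end{theorem}

We do not know whether every almost standard form is of K\"ahler type when $n\geq3$. This affects only Theorem \ref{sum} and the word ``standard'' in Theorem \ref{main}(i). We also do not claim that $M\#_DK$ is birationally cobordant to $M$ when $\rho\leq\alpha$.

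Section 2 proves Proposition \ref{ray}. Section 3 treats projective bundles over a surface, and Section 4 constructs the manifolds of Theorem \ref{main}(iii). The theorems are proved in Section 5.

\section{Blowing down via a path of reduced forms}

\subsection{Cylinders over a projective bundle}\label{cyl}

Give $V$ a Hermitian metric and let $P$ be its unit sphere bundle. The circle $\R/\Z$ acts by scalar multiplication, with $P/S^1=D$. The function $s=|v|^2$ identifies $V\setminus Y$ with $P\times(0,\infty)$. We omit pull-backs from $D$ to $P$, and write $\pi$ for every projection to $Y$.

The curvature $d\theta$ of a connection form $\theta$ on $P\to D$ is a closed form on $D$ in the class $\tau$. Every closed form in this class arises in this way, smoothly in parameters. A unitary connection $\nabla$ on $V$ determines a connection form $\theta_\nabla$. Its curvature $\Omega_\nabla$ is the Fubini--Study form on each fiber, and $s\theta_\nabla$ extends smoothly to $V$. For a closed $2$-form $\beta$ on $Y$ and $x>0$, the Sternberg--Weinstein forms are
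$$\pi^*\beta+d(s\theta_\nabla)\ \hbox{ on } V,\qquad \pi^*\beta+x\Omega_\nabla\ \hbox{ on } D.$$
Where they are symplectic we call them \emph{standard}.

\begin{lemma}\label{cylinder}
Let $\theta_s$, $s\in I\subset(0,\infty)$, be a smooth family of connection forms with curvatures $\Omega_s$, and put $\omega_s=\pi^*\beta+s\Omega_s$. The invariant closed form $\pi^*\beta+d(s\theta_s)$ on $P\times I$ is symplectic if and only if every $\omega_s$ is. In that case $s$ is a moment map and the reduced forms are the $\omega_s$.
\end{lemma}

\begin{proof}
The form equals $\omega_s+ds\wedge(\theta_s+s\dot\theta_s)$, and $\theta_s+s\dot\theta_s$ is again a connection form.
\end{proof}

\subsection{Blowing up as a cut}

The \emph{cut at $a$} of such a cylinder is obtained from $\{s\geq a\}$ by collapsing the orbits in $\{s=a\}$ (\cite{Le}). It contains $(D,\omega_a)$ as a symplectic divisor with tautological normal bundle. By the symplectic neighborhood theorem, it is a local model for every divisor with this form and this normal bundle. Changing the level $a$ changes the cut by an integral deformation \cite[Lemma 2.6]{LRZ}.

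\begin{definition}\label{blowup}
Let $Y\subset(X,\omega_X)$ be a symplectic submanifold with normal bundle $V$. Suppose a neighborhood of $Y$ is identified with $\{s<x+\delta\}\subset V$ in such a way that $\omega_X$ is $S^1$-invariant with moment map $s$, symplectic on the fibers, and standard near $Y$. The cut of $X$ at $x$ is called a blow-up along $Y$. It is called standard if $\omega_X$ is standard on the whole neighborhood.
\end{definition}

Lowering the level of the cut shows that every blow-up is an integral deformation of a standard one. By the Duistermaat--Heckman formula, the exceptional divisor has symplectic class
\begin{equation}\label{DH}
x\tau+\pi^*[\omega_X|_Y].
\end{equation}

\subsection{The criterion over an arbitrary base}

\begin{proof}[Proof of Proposition \ref{ray}]
Put $\Omega=(\omega_D-\pi^*\beta)/x$, a closed form in the class $\tau$. The identity
\begin{equation}\label{segment}
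\pi^*\beta+s\Omega=\frac sx\Big(\omega_D+\big(\frac xs-1\big)\pi^*\beta\Big)
\end{equation}
shows that the hypothesis on $\beta$ is equivalent to the nondegeneracy of $\pi^*\beta+s\Omega$ for $0<s\leq x$. For a standard blow-up these are the reduced forms of the ball bundle. This proves the converse statement.

Now assume the hypothesis. Choose fibred forms $\omega^\lambda$, $0\leq\lambda\leq1$, with $\omega^0=\pi^*\beta_0+x_0\Omega_\nabla$ and $\omega^1=\omega_D$. Write $[\omega^\lambda]=x_\lambda\tau+\pi^*[\beta_\lambda]$, where $\beta_\lambda$ is a smooth path of closed forms from $\beta_0$ to $\beta$. Since the fibers stay symplectic, $x_\lambda>0$. The closed forms
$$\Omega^\lambda=(\omega^\lambda-\pi^*\beta_\lambda)/x_\lambda$$
represent $\tau$, are nondegenerate on the fibers, and join $\Omega_\nabla$ to $\Omega$. Lift them to connection forms $\theta^\lambda$ with $\theta^0=\theta_\nabla$.

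We use Thurston's argument. If $\dim Y=2d$, the top power of $\pi^*\beta+s\Omega^\lambda$ is
$$s^{n-1}\Big(\binom{d+n-1}{d}\,\pi^*\beta^d\wedge(\Omega^\lambda)^{n-1}+O(s)\Big),$$
uniformly in $\lambda$. So there is $\ep\in(0,x)$ such that $\pi^*\beta+s\Omega^\lambda$ is symplectic for all $\lambda$ and all $0<s\leq\ep$.

Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[\ep,\infty)$. Set $\theta_s=\theta^{\chi(s)}$. The forms $\omega_s$ of Lemma \ref{cylinder} are fibred and symplectic for $s\leq\ep$ by the choice of $\ep$, and for $\ep\leq s\leq x$ by \eqref{segment}. Hence $\pi^*\beta+d(s\theta_s)$ is symplectic on $\{0<s<x+\delta\}$ for some $\delta>0$. Near $s=0$ it is the standard form, so it extends symplectically over $Y$.

Since $\omega_x=\omega_D$, after shrinking $\delta$ we may identify the cut at $x$ with a neighborhood of $D$ in $M$. Glue $M\setminus D$ to the ball bundle $\{s<x+\delta\}$ along $\{x<s<x+\delta\}$. The result is a closed symplectic manifold $X\supset Y$ whose cut at $x$ is $(M,\omega)$.
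\end{proof}

\section{Projective bundles over a surface}

From now on $Y=\Sigma$. We orient $\Sigma$ so that the complex orientation of $D$ is the symplectic one, and $\beta$ denotes a positive area form of total area $1$.

\subsection{Topology and numerical invariants}

Let $F=\pi^*[\beta]$. The classes $\tau,F$ form the basis of $H^2(D;\R)$ dual to $l,\eta$. The class $\eta$ is represented by the section given by a trivial line subbundle of $V$, so it lifts to $P$. We have
$$\deg V=-\alpha,\qquad F^2=0,\qquad \int_D\tau^{n-1}F=1$$
and $c_1(D)=n\tau+(2-2g-\alpha)F$. Therefore
\begin{equation}\label{c1}
\langle c_1(M),l\rangle=n-1,\qquad \langle c_1(M),\eta\rangle=2-2g-\alpha .
\end{equation}
Write $[\omega_D]=x\tau+yF$. Then
\begin{equation}\label{rho}
y=\langle[\omega],\eta\rangle,\qquad \rho=\alpha+ny/x .
\end{equation}

For $r\geq2$, put $m_r=\alpha/r$ if $g>0$ and $m_r=\lfloor\alpha/r\rfloor$ if $g=0$. Every almost standard form on $D$ satisfies
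\begin{equation}\label{cone}
y+m_nx>0 .
\end{equation}
For $g>0$ this is the positivity of the volume. For $g=0$ it is \cite[Lemma 3.22]{LRZ}, which states that $\rho$ exceeds the least non-negative residue of $\alpha$ modulo $n$. In this notation the bound \eqref{sumbound} reads $y+m_{n+1}x>0$.

Finally, the top power of $\omega_D+t\pi^*\beta$ is $\omega_D^n+nt\,\omega_D^{n-1}\wedge\pi^*\beta$, and both terms are positive when $t>0$. Thus
\begin{equation}\label{add}
\omega_D+t\pi^*\beta\ \hbox{ is a fibred symplectic form for all } t\geq0 .
\end{equation}

\subsection{K\"ahler models}

Fix any complex structure on $\Sigma$. Let $\E$ be a Hermitian holomorphic bundle which is locally an orthogonal sum of holomorphic line bundles with Chern forms $\mu_i\beta$, where the $\mu_i$ are constants. Let $\nabla$ be the Chern connection of $\E^*$. The form $\Omega_\nabla$ on $\PP(\E^*)$ is the sum of the Fubini--Study form in the vertical directions and of $\sum\mu_i|v_i|^2\beta$ in the horizontal directions at a unit vector $v$. Hence
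\begin{equation}\label{model}
y\pi^*\beta+x\Omega_\nabla\ \hbox{ is K\"ahler if } x>0 \hbox{ and } y+x\min\mu_i>0 .
\end{equation}

\begin{lemma}\label{bundle}
For each $r\geq2$ there is such a bundle $\E_r$ of rank $r$ and degree $\alpha$ with $\min\mu_i=m_r$. If $\alpha>0$, it has a nowhere vanishing holomorphic section.
\end{lemma}

\begin{proof}
If $g=0$, take a direct sum of copies of $\OO(m_r)$ and $\OO(m_r+1)$. When $\alpha>0$ all summands have non-negative degree, so two of them have sections with no common zero.

If $g>0$, choose a connected unramified cover $f:\widetilde\Sigma\to\Sigma$ of degree $r$. Let $\mathcal L$ be a line bundle of degree $\alpha$ on $\widetilde\Sigma$, with a metric whose Chern form is $(\alpha/r)f^*\beta$. Take $\E_r=f_*\mathcal L$. When $\alpha>0$, choose $\mathcal L=\OO(p_1+\dots+p_\alpha)$ with the points $f(p_i)$ distinct. Its canonical section vanishes at no more than one point of each fiber of $f$. So the corresponding section of $\E_r$ has no zero.
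\end{proof}

\subsection{Forms of K\"ahler type}

\begin{lemma}\label{unique}
\begin{enumerate}[label=(\roman*)]
\item Let $\V_0,\V_1$ be holomorphic bundles of the same rank and degree over a Riemann surface $\Sigma$. Let $\omega_i$ be K\"ahler forms on $\PP(\V_i)$, both in the class $u=x\tau+yF$. Then there is a smooth bundle isomorphism $\V_0\cong\V_1$ under which $\omega_0$ and $\omega_1$ are isotopic.

\item If $n=2$, every fibred form inducing the given orientations of the fibers and of $D$ is almost standard and of K\"ahler type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a common twist, both bundles are globally generated of positive degree. Each is then an extension of a line bundle by a trivial bundle. Such extensions are parametrized by a vector bundle $T$ over a component of the Picard variety. Undoing the twist, we get an algebraic family $\V_t$ containing $\V_0$ and $\V_1$, with smooth irreducible base $T$.

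Write $u$ as a positive combination of two rational classes which are ample on both $\PP(\V_0)$ and $\PP(\V_1)$. Ampleness is Zariski open in a proper family \cite[Theorem 1.2.17]{Laz}. So $u$ is a K\"ahler class along some smooth path in $T$ from $\V_0$ to $\V_1$. Trivialize the family of vector bundles smoothly along this path.

By the $\partial\bar\partial$-lemma, a K\"ahler form on $\PP(\V_t)$ in the class $u$ can be written as $x\,c_1(h)+y\pi^*\beta$, where $c_1(h)$ is the Chern form of a metric $h$ on the hyperplane bundle. Positivity of this form is open in $t$ and convex in $\log h$. A partition of unity in $t$ therefore gives a smooth path of cohomologous symplectic forms from $\omega_0$ to $\omega_1$. Now apply Moser's theorem.

(ii) Two such forms are joined through fibred forms: add a large multiple of $\pi^*\beta$ to each and interpolate linearly. So the form is almost standard and satisfies \eqref{cone}. It is also deformation equivalent to the cohomologous K\"ahler form \eqref{model} on $\PP(\E_2^*)$. On a ruled surface, cohomologous deformation equivalent forms are isotopic (\cite{LM}, \cite[Theorem 1.2]{Mc}).
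\end{proof}

\subsection{A section class of positive area}

We use genus zero Gromov--Witten invariants $\langle\gamma_1,\dots,\gamma_N\rangle_A$ of closed symplectic manifolds. They are deformation invariant and satisfy the fundamental class, divisor and splitting axioms (\cite{FO}, \cite{Hi}). An invariant vanishes if, for some tame $J$, no stable map satisfies the constraints. It is the signed count of such maps when they are regular, have no automorphisms and meet the constraints transversally. In particular, a class $A\neq0$ with a nonzero invariant has positive area for every deformation equivalent form.

The next result gives the necessity of \eqref{sumbound} in genus zero. The form on $K$ is not assumed to be fibred.

\begin{prop}\label{section}
Let $g=0$ and let $\omega_D$ be of K\"ahler type. If $\omega_D$ extends to a symplectic form $\omega_K$ on $K$ inducing the complex orientation, then $y+m_{n+1}x>0$.
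\end{prop}

\begin{proof}
Put $m=m_n$ and $j=m_{n+1}$. By \eqref{cone} we may assume $m>j$, which forces $m\geq1$ and $\alpha\geq n$. By Lemma \ref{unique} we may assume that $\omega_D$ is K\"ahler on $D=\PP(\E_n^*)$, where
$$\E_n=\OO(m)^{n-p}\oplus\OO(m+1)^p,\qquad 0\leq p<n.$$
Extend the complex structure of $D$ to an $\omega_K$-compatible $J$ on $K$.

Restriction identifies $H^2(K)$ with $H^2(D)$. The ring $H^*(K;\R)$ is generated by $\tau=[D]$ and $F$, and every class of degree at least $4$ is divisible by $\tau$. For $A=al+b\eta$, the adjunction formula gives
$$c_1(A)=(n+1)a+(2-\alpha)b,\qquad \omega_K(A)=ax+by .$$
The classes $F$ and $\tau-mF$ are nef on $D$. So a nonconstant $J$-curve in $D$ has $b\geq0$, $a\geq mb$ and $a>0$. By positivity of intersections, an irreducible $J$-curve not contained in $D$ has $a\geq0$ and meets $D$ in at most $a$ points.

Call $A\neq0$ \emph{visible} if it has a nonzero genus zero invariant. Call it \emph{minimal} if, moreover, it is not a sum of two visible classes. The areas of visible classes have a positive lower bound, so every visible class is a sum of minimal ones.

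\smallskip
\emph{Step 1: the class $e=ml+\eta$ is visible.}
The holomorphic sections of $D$ in the class $e$ are the constant sections of
$$\PP(\OO(-m)^{n-p})=\PP^{n-p-1}\times\PP^1.$$
Choose distinct fibers $\Phi_0,\dots,\Phi_m$ of $D$. Choose a linear subspace $\Lambda\cong\PP^p$ of $\Phi_0$ meeting $\PP^{n-p-1}$ in one point. Consider a stable map in the class $e$ which meets $\Lambda,\Phi_1,\dots,\Phi_m$.

Suppose all its components in $D$ lie in fibers. By connectedness, each $\Phi_i$ then meets a component not contained in $D$. This gives $\tau(e)\geq m+1$, which is false. So some component in $D$ has $b\geq1$, and its class must be $e$. Any other nonconstant component would have $a=0$ and would miss $D$, so there is none. The map is therefore the unique constant section through $\Lambda$.

The normal bundle of this section in $D$ is $\OO^{n-p-1}\oplus\OO(-1)^p$, and the normal bundle of $D$ has degree $m$ on it. A real Cauchy--Riemann operator on a line bundle of degree $m\geq0$ over $S^2$ is onto, and evaluation at $m+1$ points is an isomorphism on its kernel. So the section is regular and the constraints are transverse. The invariant is $\pm1$.

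\smallskip
\emph{Step 2: a minimal class $A$ with $b\neq0$ has $c_1(A)\leq2$.}
We follow the reconstruction argument of \cite{KM}. Since $A$ is minimal, the WDVV equation in the class $A$ reduces to
\begin{multline}\label{wdvv}
\langle\delta_1\delta_2,\gamma_1,\gamma_2,\Gamma\rangle_A+\langle\delta_1,\delta_2,\gamma_1\gamma_2,\Gamma\rangle_A\\
=\langle\delta_1\gamma_1,\delta_2,\gamma_2,\Gamma\rangle_A+\langle\delta_1,\gamma_1,\delta_2\gamma_2,\Gamma\rangle_A ,
\end{multline}
where $\Gamma$ is any list of further insertions.

Suppose $c_1(A)\geq3$. Invariants with at most one insertion then vanish for dimension reasons. Put $B(\gamma_1,\gamma_2)=\langle\gamma_1,\gamma_2\rangle_A$. For $\delta_i\in H^2(K;\R)$ and $\Gamma$ empty, the divisor axiom turns \eqref{wdvv} into
$$\langle\delta_1\delta_2,\gamma_1,\gamma_2\rangle_A=\delta_2(A)B(\delta_1\gamma_1,\gamma_2)+\delta_1(A)B(\gamma_1,\delta_2\gamma_2).$$
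Take $\delta_1=\delta_2=F$. As $F^2=0$ and $b\neq0$, multiplication by $F$ is skew-adjoint for $B$. Next let $H=\tau-(a/b)F$, so that $H(A)=0$. Comparing the choices $(F,H)$ and $(H,F)$ shows that multiplication by $H$ is self-adjoint. Since $F$ and $H$ generate the cohomology and $B(1,\cdot)=0$, we get $B=0$.

Now suppose that all invariants with $N-1\geq2$ insertions vanish. For $\delta_1\in H^2(K;\R)$, the second and fourth terms of \eqref{wdvv} with $N$ insertions vanish by the divisor axiom. So a factor of degree $2$ can be moved from the first insertion to the second. Repeating this reduces the first insertion to $1$, and the invariant is zero. By induction $A$ is not visible, a contradiction.

\smallskip
\emph{Step 3: conclusion.}
Write $e$ as a sum of minimal classes. If $(n,\alpha)=(2,2)$, choose a summand with $b>0$. It has $0\leq3a\leq2$, so $a=0$. Its area $by$ is positive, and $j=0$, so we are done.

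In all other cases no minimal class has $b<0$. Indeed, such a class satisfies $(n+1)a+(\alpha-2)|b|\leq2$, so $a=0$ and its stable maps miss $D$. Its invariants with an insertion divisible by $\tau$ therefore vanish. Those with all insertions of degree at most $2$ also vanish, because the virtual complex dimension $n-2+(\alpha-2)|b|$ is positive.

Hence some summand of $e$ has $b=1$. For it, Step 2 gives $(n+1)a\leq\alpha$, that is, $a\leq j$. Thus $0<ax+y\leq jx+y$.
\end{proof}

\section{Divisors which cannot be blown down}

\subsection{A boundary class whose area stays positive}

We describe a complex manifold $\widetilde W$ of dimension $n+1$ with a proper holomorphic map $f$ onto a cone in some $\C^N$. The map will be an embedding away from $Z=f^{-1}(0)$. We also single out a homology class $C$ and a K\"ahler class $\kappa_W$.

For $n\geq3$, let $\widetilde W$ be the total space of $\OO(-1)^2\to\PP^{n-1}$. Let $f$ be the natural map onto the cone of $n\times2$ matrices of rank at most one. Then $Z=\PP^{n-1}$. Let $C$ be the class of a line, so that $c_1(C)=n-2$, and let $\kappa_W=c_1$.

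For $n=2$, let $\widetilde W$ be the toric manifold obtained by reducing $\C^5$, with coordinates $z_0,\dots,z_4$, at the level $(1,1)$ of the torus action with weights
$$\begin{pmatrix}-2&1&1&1&0\\ 1&-1&-1&0&1\end{pmatrix}.$$
It is covered by two open sets. The set $\{z_4\neq0\}$ is the total space of $\OO(-2)$ over the plane $E=\{z_0=0\}\cong\PP^2$. The set $\{z_3\neq0\}$ is the total space of $\OO(-1)^2$ over the rational curve $\{z_1=z_2=0\}$, which meets $E$ transversally in one point. The invariant polynomials are generated by the components of
$$f=(z_0z_3z_1,\ z_0z_3z_2,\ z_0z_4z_1^2,\ z_0z_4z_1z_2,\ z_0z_4z_2^2).$$
So $f$ is a resolution of the cone over the cubic scroll, and $Z$ is the union of $E$ and the curve. Let $A_1$ be the class of a line in $E$ and $A_2$ the class of the curve. The rows of the weight matrix are their intersection numbers with the divisors $\{z_i=0\}$. In particular,
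\begin{equation}\label{table}
c_1(A_1)=1,\quad c_1(A_2)=0,\quad E\cdot A_1=-2,\quad E\cdot A_2=1.
\end{equation}
Put $C=A_1+2A_2$, so that $c_1(C)=1$ and $E\cdot C=0$. The class $\kappa_W=3c_1+[E]$ takes the value $1$ on both $A_i$. It is therefore the class of the reduced K\"ahler form.

In both cases let $W=\{|f|\leq1\}$ and $\omega_W=f^*\omega_{\rm std}$. The form $\omega_W$ is exact, non-negative on complex lines, and K\"ahler off $Z$. The boundary $\partial W$ is convex, being the link of a cone. Since $W$ retracts onto $Z$, we have $H_2(W,\partial W)\cong H^{2n}(Z)$. This group is zero for $n\geq3$, and is detected by intersection with $E$ for $n=2$. Hence
\begin{equation}\label{lift}
C\ \hbox{ comes from } H_2(\partial W;\Z),\qquad c:=c_1(C)>0 .
\end{equation}

\begin{lemma}\label{rigid}
Let $W$ be a codimension $0$ submanifold of a closed symplectic manifold $(M',\omega')$. Suppose its complex structure extends to an $\omega'$-tame $J$, and $\omega_W$ extends to a closed form $\omega_0$ which tames $J$ off $Z$. Then every symplectic form deformation equivalent to $\omega'$ is positive on $C$.
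\end{lemma}

\begin{proof}
A stable $J$-holomorphic map in a nonzero class coming from $H_2(W)$ has zero $\omega_0$-area. So its image lies in $Z$.

If $n\geq3$, the stable maps in the class $C$ are thus the lines in $Z$. They are regular, and one of them passes through two given points. Hence
$$\langle[\omega']^{n-1},[\omega']^{n-1}\rangle_C=\omega'(C)^{2n-2}\neq0 .$$

If $n=2$, the classes $A_1,A_2$ are independent in $H_2(M';\R)$ by \eqref{table}. The only stable map in the class $A_2$ is the $(-1,-1)$-curve. It is regular, so its invariant is $1$.

The stable maps in the class $A_1$ are the lines $L=\PP(S)$ in $E$, with $S\in Gr(2,3)$. This compact moduli space is cleanly cut out, since $H^0(L,\OO(-2))=0$. Its obstruction bundle has fiber $H^1(L,\OO(-2))=\det S$, and the invariant is obtained by inserting the Euler class of this bundle \cite[Section 7.2]{MS}. The bundle $\det S$ has degree $-1$ on the pencil of lines through a point, so
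$$\langle[\omega']^2\rangle_{A_1}=-\omega'(A_1)^2\neq0 .$$
Therefore $A_1$ and $A_2$, and with them $C$, have positive area after every deformation.
\end{proof}

\subsection{The closed manifold}

\begin{prop}\label{example}
Let $\omega_D$ be an almost standard form with $y<0$, and suppose $k=2g-2+\alpha>0$. Then $(D,\omega_D)$ embeds with tautological normal bundle in a closed symplectic manifold $M'$ on which every deformation equivalent symplectic form is negative on $\eta$.
\end{prop}

\begin{proof}
\emph{Step 1: a convex neighborhood.}
By \eqref{add}, $\Omega=(\omega_D-y\pi^*\beta)/x$ is a symplectic form in the class $\tau$. Choose a connection form $\theta$ with curvature $\Omega$. Let $U$ be the cut at $1$ of $(P\times(0,2],d(s\theta))$. It is a disc bundle over $(D,\Omega)$ with convex boundary $P$. The class $\eta$ comes from $H_2(\partial U)$, and $c_1(\eta)=-k$ as in \eqref{c1}.

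\smallskip
\emph{Step 2: imposing a homology relation.}
Represent $c\eta$ in $\partial U$ and $kC$ in $\partial W$ by maps of closed surfaces, using \eqref{lift}. Join $U$ to $W$ by a Weinstein $1$-handle (\cite{W}). Then attach Weinstein $2$-handles along isotropic circles generating the fundamental group of the boundary. The boundary has dimension at least $5$, so the attaching regions can be chosen to miss the surfaces, and the new contact boundary $(Q,\xi)$ is simply connected.

By the Hurewicz theorem, the sum of the classes of the surfaces is represented by a map $S^2\to Q$. The value of $c_1(\xi)$ on it is $-ck+kc=0$, so the pull-back of $\xi$ is trivial. The bundle $TS^2\otimes\C$ is trivial as well. By Gromov's $h$-principle for isotropic immersions and general position \cite[Chapter 7]{CE}, the map is homotopic to an isotropic embedding with trivial conformal symplectic normal bundle. Attach a Weinstein $3$-handle along this sphere.

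Every closed co-oriented contact manifold is the concave boundary of a compact symplectic manifold (\cite{CoE}, \cite{La}). Glue in such a cap, suitably rescaled. All these operations take place away from $Z$. We obtain a closed manifold $M'\supset U\sqcup W$ with a closed $2$-form $\omega_0$, extending the given forms and nondegenerate off $Z$, and
\begin{equation}\label{relation}
c\,\eta+k\,C=0\quad\hbox{in } H_2(M';\Z).
\end{equation}
Extend the complex structure of $W$ to an almost complex structure $J$ tamed by $\omega_0$ off $Z$.

\smallskip
\emph{Step 3: a symplectic form.}
Let $\kappa=c_1(M',J)$ if $n\geq3$, and $\kappa=3c_1(M',J)+[E]$ if $n=2$. Add a multiple of $[D]$ so that $\kappa(l)=0$. This changes neither $\kappa|_W=\kappa_W$ nor $\kappa(\eta)<0$. After multiplying by a positive constant, we have $\kappa|_U=yF$. Since $U$ and $W$ are disjoint, $\kappa$ has a closed representative $\sigma$ which equals $y\pi^*\beta$ on $U$ and is K\"ahler on $W$.

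For small $\ep>0$ the form $\omega_\ep=\omega_0+\ep\sigma$ tames $J$. On $W$ this holds because $\omega_0$ is non-negative and $\sigma$ is K\"ahler, and elsewhere it holds by compactness. By Lemma \ref{rigid} and \eqref{relation}, every form deformation equivalent to $\omega_\ep$ is negative on $\eta$.

\smallskip
\emph{Step 4: adjusting the form on $D$.}
Take $\ep$ with $\ep x<1$. The manifold $(U,\omega_\ep)$ is the cut at $1$ of the cylinder with form $\ep y\pi^*\beta+d(s\theta)$. Its reduced forms are
$$\ep y\pi^*\beta+s\Omega=\frac sx\,\omega_D+\Big(\frac sx-\ep\Big)|y|\,\pi^*\beta .$$
By \eqref{add} they are symplectic for all $s\geq\ep x$. So we may lower the level of the cut from $1$ to $\ep x$. This deforms $\omega_\ep$ inside $U$ to a form whose restriction to $D$ is $\ep\omega_D$. Dividing by $\ep$ finishes the proof.
\end{proof}

\begin{remark}
If $(n,g,\alpha)=(2,0,2)$ and $y=0$, Steps 1 and 2 with $W$ omitted give a closed symplectic manifold in which $\eta=0$. So the exception in Theorem \ref{main}(ii) does occur.
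\end{remark}

\begin{remark}
When $y\leq0$, the same $(D,\omega_D,N_D)$ also occurs in a manifold which can be blown down up to deformation. With $\theta$ as in Step 1, take $P\times[x,x+1]$ with the form $y\pi^*\beta+d(s\theta)$ and collapse the orbits at both ends. Adding $t\pi^*\beta$ is a deformation which makes $y$ positive, and Theorem \ref{main}(i) then applies. So for $\rho<\alpha$ the answer really depends on the ambient manifold.
\end{remark}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose a form $\omega'$ on $M$, inducing the same orientation as $\omega$, makes $M$ a blow-up along a surface with exceptional divisor $D$ and line class $l$. The class $\tau$ and the orientation of $D$ are then the given ones, because the normal degree on $l$ is $-1$. The class $F$ is also the given one, being determined by $F(l)=0$ and $\int_D\tau^{n-1}F=1$. So \eqref{DH} gives
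\begin{equation}\label{necessary}
\langle[\omega'],\eta\rangle>0 .
\end{equation}

(i) By \eqref{rho}, $\rho>\alpha$ means $y>0$. This is necessary by \eqref{necessary}. Conversely, if $y>0$, then $y\beta$ is a symplectic form in the class $w$. It satisfies the hypothesis of Proposition \ref{ray} by \eqref{add}.

Suppose also that $\omega_D$ is of K\"ahler type. By \eqref{cone} and Lemma \ref{unique}(i), it is the pull-back of the form \eqref{model} on $\PP(\E_n^*)\cong D$ by a diffeomorphism isotopic to the identity. Composing $\pi$ with this diffeomorphism, we may assume $\omega_D=y\pi^*\beta+x\Omega_\nabla$. In the proof of Proposition \ref{ray} we can then take $\theta_s=\theta_\nabla$ for all $s$. The blow-up is standard.

(ii) Here $y=0$. If $\eta=0$ in $H_2(M;\R)$, no form satisfies \eqref{necessary}. Otherwise choose a closed form $\sigma$ with $\langle[\sigma],\eta\rangle>0$. For small $\ep>0$, $D$ is a topological exceptional divisor of $(M,\omega+\ep\sigma)$ with $y>0$, and (i) applies.

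Since $\alpha=\rho>0$, the number $\langle c_1(M),\eta\rangle$ in \eqref{c1} is nonzero unless $g=0$ and $\alpha=2$. In that case \eqref{cone} gives $\lfloor2/n\rfloor>0$, so $n=2$.

(iii) Here $y<0$, so $m_n>0$ by \eqref{cone}. Thus $\alpha>0$, and $\alpha\geq n$ if $g=0$. It follows that $2g-2+\alpha>0$ unless $(n,g,\alpha)=(2,0,2)$. The manifold of Proposition \ref{example} contains a neighborhood of $D$, by the symplectic neighborhood theorem. No deformation of its symplectic form satisfies \eqref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
We must show that an extension exists if and only if $y+m_{n+1}x>0$. An extension $\omega_K$ lies in the class $x\tau+yF$, so
$$0<\int_K\omega_K^{n+1}=x^n\big(\alpha x+(n+1)y\big).$$
This is the required inequality when $g>0$. When $g=0$, use Proposition \ref{section}.

Conversely, assume $y+m_{n+1}x>0$. Give $\Sigma$ a complex structure for which $\omega_D$ is of K\"ahler type. If $\alpha>0$ let $\E=\E_{n+1}$, and if $\alpha\leq0$ let $\E=\E_n\oplus\OO$. By \eqref{model}, together with \eqref{cone} in the second case, $\PP(\E^*)$ has a K\"ahler form in the class $x\tau+yF$.

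In both cases $\E$ has a nowhere vanishing holomorphic section, which gives an exact sequence
$$0\to\V\to\E^*\to\OO\to0 .$$
The bundle $\V$ has rank $n$ and degree $-\alpha$, and the K\"ahler form restricts to a K\"ahler form on $\PP(\V)$. By Lemma \ref{unique}(i), we can identify $\V$ with $V$ so that this restriction is isotopic to $\omega_D$. A smooth splitting of the sequence then identifies $(\PP(\E^*),\PP(\V))$ with $(K,D)$. Extend the isotopy from $D$ to $K$ and pull back the K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Every oriented $S^2$-bundle over a surface is linear. So, by Lemma \ref{unique}(ii), $D$ is a topological exceptional divisor and $\omega_D$ is of K\"ahler type. It only remains to account for other rulings.

Let $(g,\alpha)\neq(0,2)$. The existence statements follow from Theorem \ref{main}. The non-existence statements concern $\rho\leq\alpha$, where $\alpha>0$ and hence $2-2g-\alpha\neq0$. By \eqref{c1}, $\tau$ and $c_1(M)|_D$ then form a basis of $H^2(D;\R)$. If $D$ is an exceptional divisor for a form deformation equivalent to $\omega$, both classes take the value $1$ on its line class. That class is therefore $l$, and Theorem \ref{main} applies again.

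Let $(g,\alpha)=(0,2)$. Then $\omega_D$ is isotopic to a product form on $S^2\times S^2$, with rulings in the classes $l$ and $e=l+\eta$. These are the only classes of square zero on which $\tau$ equals $1$, and each ruling makes $D$ a topological exceptional divisor. Exchanging them replaces $\eta$ by $l-e=-\eta$, and hence $y$ by $-y$. If $\rho\neq2$, Theorem \ref{main}(i) applies to the ruling of smaller area. If $\rho=2$, then $y=0$ for both rulings, and Theorem \ref{main}(i) and (ii) give the remaining claims.
\end{proof}

\end{document}
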